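\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dDSM}{\mbox{{\it Dirichlet}-DSM}}
\newcommand{\sDSM}{\mbox{{\it Simplex}-DSM}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\Dir}{\operatorname{Dirichlet}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finite-Sample Calibration of Dempster-Shafer Inference\\ for Multinomial Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet Dempster-Shafer model of Lawrence, Murph, Vander Wiel and Liu summarizes multinomial counts by a random simplex with a Dirichlet law. This posterior is shown to be calibrated for any number of independent samples of any sizes: a false convex assertion receives belief $1-\alpha$ or more with probability at most $\alpha$. The same is true of assertions that are convex and increasing in the discrete hazards, which need not be convex in the cell probabilities. Earlier work, through the recent proof of Gaffke's conjecture, covers convex assertions about a single sample. Counterexamples show that the Dirichlet parameter, the convexity requirement and the hazard scale are each sharp. Consequences include a several-sample form of Gaffke's bound, the conjectured coverage of melded confidence intervals for binomial proportions, and the calibration of Dempster's original multinomial model.
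\end{abstract}

\section{Introduction}

Consider $J$ independent samples of categorical data, with count vectors
\begin{equation}\label{eq:model}
N_j=(N_{j1},\ldots,N_{jK_j})\sim\operatorname{Multinomial}(n_j,\theta_j)\qquad(j=1,\ldots,J),
\end{equation}
where $n_j\ge1$ and $K_j\ge2$. The unknown $\theta=(\theta_1,\ldots,\theta_J)$ lies in a product $\Theta$ of probability simplices. A Dempster-Shafer model (DSM) converts the data $N=(N_1,\ldots,N_J)$ into a belief $p_N(A)$ for each assertion $A\subseteq\Theta$. We say that the belief in $A$ is {\it calibrated} at a point $\theta\notin A$ if
\begin{equation}\label{eq:cal}
P_\theta\{p_N(A)\ge1-\alpha\}\le\alpha\qquad(0<\alpha<1).
\end{equation}
This is the validity criterion of \citet{ML2013}. It allows a large belief to be read as the result of a test with guaranteed error rate.

For one binomial sample, the DSM of \citet{D1966} reproduces the limits of \citet{CP1934}, so one-sided assertions are calibrated. Dempster's model for more categories, the \sDSM, has a complicated posterior; see \citet{D1972} and \citet{JGED2021}. \citet{LMVL2024} proposed the \dDSM\ in its place. Their main result, Theorem~5.1, identifies the posterior as a random simplex with a Dirichlet law. The theorem gives no sampling guarantee, and the model behind it chooses an ordering of the categories after seeing the data, a step that its authors regard as ad hoc.

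A guarantee for $J=1$ has recently become available from another direction. \citet{G2005} conjectured that a certain Dirichlet average gives a valid test for a nonnegative mean. \citet{LT2019} studied the associated interval, and \citet{VT2026} proved the conjecture. \citet{M2026} develop the efficiency and admissibility theory, and \citet{A2026} treats multinomial data. For such data Gaffke's statistic is the \dDSM\ plausibility of a half-space. By separation, \eqref{eq:cal} therefore holds for convex assertions about one sample. Some restriction on the assertion is to be expected; \citet{M2024} links non-convexity to false confidence.

Comparisons between samples have resisted proof. For two binomial samples, the \dDSM\ limits for a difference, ratio or odds ratio are the {\it melded} limits of \citet{FPB2015}, who conjectured that melding preserves coverage. That conjecture fails for general one-sample procedures. For binomial samples the evidence has been numerical, except at the null hypothesis of equal proportions, where melding gives Fisher's exact test \citep{FMG2026}.

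In this paper we strengthen the Dirichlet posterior theorem to a calibration theorem for the whole model \eqref{eq:model}. We prove \eqref{eq:cal} for every convex assertion and all $J$, $n_j$ and $K_j$. We also prove it for assertions that are convex and increasing on a hazard scale. To our knowledge the first result is new for $J\ge2$, and the second is new even for $J=1$. Together they settle the melding conjecture for binomial samples and the usual effect measures.

Section~\ref{sec:overview} reviews the \dDSM\ and defines the hazard scale. Section~\ref{sec:poisson} generates all the samples from one Poisson process, and Section~\ref{sec:queue} proves an inequality for thinning that process. The main result, Theorem~\ref{thm:main}, is in Section~\ref{sec:main}. Section~\ref{sec:properties} treats sharpness and the \sDSM, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} lists what remains open.

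\begin{remark}
Two ideas in Section~\ref{sec:queue} are adapted from \citet{VT2026}. One is to place a calibrated measure on a chain of outcomes. The other is to insert a variable into the chain at a random position, with log-concavity making the mixing weights nonnegative. Their argument concerns a single sample, where the normalizing constant of the Dirichlet weights cancels. With several samples it does not cancel. We pass to hazards instead, at the price of weights that depend on the data, and we handle this dependence by thinning while moving along the chain. The proof does not use their theorem.
\end{remark}

\section{An overview of the Dirichlet-DSM}\label{sec:overview}

Throughout, $P_\theta$ is the sampling probability, $\Pr$ is a posterior probability with the data held fixed, and assertions are Borel sets. The letter $E$, with any subscript, denotes independent unit exponential variables.

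By Theorem~5.1 of \citet{LMVL2024}, applied to each sample, the posterior random set is
\begin{equation}\label{eq:post}
\begin{gathered}
\mathbf e_N=\{\vartheta\in\Theta:\ \vartheta_{jk}\ge Z_{jk}\text{ for all }j\text{ and all }k\ge 1\},\\
(Z_{j0},Z_{j1},\ldots,Z_{jK_j})\sim\Dir(1,N_{j1},\ldots,N_{jK_j}).
\end{gathered}
\end{equation}
The Dirichlet vectors are independent over $j$, and a zero parameter gives a zero coordinate. The belief in $A$ is $p_N(A)=\Pr(\mathbf e_N\subseteq A)$.

Choose one category $\kappa_j$ in each sample and add $Z_{j0}$ to $Z_{j\kappa_j}$. This gives a vertex $V^\kappa$ of $\mathbf e_N$. Its $j$th component is Dirichlet, with parameter $N_j$ increased by one in position $\kappa_j$. Since $V^\kappa\in\mathbf e_N$,
\begin{equation}\label{eq:vertex}
p_N(A)\le\Pr(V^\kappa\in A)\qquad\text{for every }\kappa .
\end{equation}

Now fix an ordering of the categories in each sample, and relabel them accordingly. Let $\Theta^\circ$ be the part of $\Theta$ on which every last category has positive probability. For $\vartheta\in\Theta^\circ$ define the tail sums and {\it hazards}
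\[
S_{jk}(\vartheta)=\sum_{l>k}\vartheta_{jl},\qquad
\Lambda_{jk}(\vartheta)=\log\frac{S_{j,k-1}(\vartheta)}{S_{jk}(\vartheta)}\qquad(1\le k<K_j),
\]
with $S_{j0}=1$. The map $\Lambda$ is a bijection from $\Theta^\circ$ onto $[0,\infty)^d$, where $d=\sum_j(K_j-1)$. We call $A$ {\it hazard-convex} for this ordering if $\Lambda(A\cap\Theta^\circ)$ is convex and increasing. Here increasing means that membership is preserved when coordinates are raised. For example, if $a_j>0$, then $\{\prod_j\vartheta_{jK_j}^{a_j}<t\}$ is hazard-convex, although in general it is not convex.

Write $V$ for the vertex with $\kappa_j=K_j$ for all $j$, and let $M_{jk}=\sum_{l>k}N_{jl}$. Almost surely $V\in\Theta^\circ$. By the neutrality of the Dirichlet distribution, the ratios $S_{jk}(V)/S_{j,k-1}(V)$ are independent $\Beta(M_{jk}+1,N_{jk})$ variables. For integers $a\ge1$ and $b\ge0$, a $\Beta(a,b)$ variable has the law of a product of independent $\Beta(r,1)$ variables over $r=a,\ldots,a+b-1$, and $-\log\Beta(r,1)$ has the law of $E/r$. Hence, jointly in $j$ and $k$,
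\begin{equation}\label{eq:renyi}
\Lambda_{jk}(V)\ \stackrel{d}{=}\ \sum_{r=M_{jk}+1}^{M_{j,k-1}}\frac{E_{jr}}{r}.
\end{equation}

\section{A Poisson representation of the multinomial model}\label{sec:poisson}

Fix $\theta$ with all entries positive and a nonzero vector $c\in[0,\infty)^d$. Put
\begin{equation}\label{eq:H}
\mu=\ip{c}{\Lambda(\theta)}>0,\qquad H(N)=\Pr\{\ip{c}{\Lambda(V)}\le\mu\}.
\end{equation}
By \eqref{eq:renyi}, $\ip{c}{\Lambda(V)}$ is either zero or a continuous variable, so it has no atom at $\mu$. Our aim is to show that $H(N)$ is a valid $p$-value. In this section and the next we assume
\begin{equation}\label{eq:scale}
c_{jk}\ge n_j\qquad\text{for all }j,k.
\end{equation}
This assumption is removed in Section~\ref{sec:main}.

\subsection{Configurations and counters}

Give sample $j$ its own time axis, starting at zero and made of consecutive intervals $I_{j1},\ldots,I_{j,K_j-1}$ of lengths $\Lambda_{jk}(\theta)$. A {\it site} $s$ is a point on one of the axes, and $c(s)=c_{jk}$ for $s\in I_{jk}$. A {\it configuration} $\xi$ is a finite set of points $(s,h)$ with distinct sites and heights $h>0$.

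Read axis $j$ from left to right with a counter that starts at $n_j$. Suppose that a point $(s,h)$ is met while the counter equals $r$. If $h\le r$, the point is {\it accepted} and the counter becomes $\max(r-1,1)$. Otherwise the point is {\it rejected} and the counter is unchanged. For any site $s$, let $R_\xi(s)$ be the value of the counter just before $s$. Two properties will be used.
\begin{description}
\item[(R1)] Deleting a rejected point changes neither $R_\xi$ nor the set of accepted points.
\item[(R2)] If $\xi\subseteq\xi'$, then $R_{\xi'}\le R_\xi$ at every site.
\end{description}
The first is immediate. The second holds because each update $r\mapsto\max(r-1_{\{h\le r\}},1)$ is nondecreasing on the positive integers and never exceeds $r$. Define
\[
\widetilde H(\xi)=\Pr\Bigg\{\sum_{(s,h)\text{ accepted}}\frac{c(s)}{R_\xi(s)}\,E_s\le\mu\Bigg\}.
\]

\subsection{Recovering the counts}

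Let $\xi^*$ be a Poisson process of unit intensity on $\{(s,h):0<h\le c(s)\}$. This region has area $\mu$. Thus $\xi^*$ has a Poisson$(\mu)$ number of points, their sites are independent with density $c(s)/\mu$, and a point at $s$ has height uniform on $(0,c(s)]$. The next construction combines the usual thinning of a Poisson process \citep{LS1979} with R\'enyi's representation of exponential order statistics \citep{R1953}.

\begin{lem}\label{lem:couple}
Counts $N$ with law \eqref{eq:model} can be defined from $\xi^*$ so that $\widetilde H(\xi^*)\le H(N)$.
\end{lem}

\begin{proof}
By \eqref{eq:scale}, the counter never exceeds $c(s)$. While the counter equals $r$, acceptances therefore occur at rate $r$. The first $n_j$ acceptances on axis $j$ occur at the successive rates $n_j,n_j-1,\ldots,1$. Their sites are distributed as those order statistics of $n_j$ unit exponential variables that fall on the axis.

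A unit exponential variable falls in $I_{jk}$ with probability $S_{j,k-1}(\theta)-S_{jk}(\theta)=\theta_{jk}$, and beyond the axis with probability $\theta_{jK_j}$. For $k<K_j$, let $N_{jk}$ count those of the first $n_j$ acceptances that lie in $I_{jk}$, and let $N_{jK_j}$ be the remainder. The axes are independent, so $N$ has law \eqref{eq:model}.

The acceptances counted by $N_{jk}$ occur at the counter values $M_{j,k-1},\ldots,M_{jk}+1$. By \eqref{eq:renyi}, the sum defining $\widetilde H(\xi^*)$ is distributed as $\ip{c}{\Lambda(V)}$ plus nonnegative terms from any further acceptances.
\end{proof}

\section{An inequality for thinned queues}\label{sec:queue}

Fix $\alpha\in(0,1)$. We bound the probability that $\widetilde H(\xi^*)\le\alpha$ by revealing the heights a little at a time.

\subsection{Tokens and queues}

A {\it token} $x=(s,m)$ consists of a site and a real {\it cap} $m\ge1$. It stands for a point at $s$ with height uniform on $(0,m]$, and its {\it weight} is $w(x)=c(s)/m$. For a finite set $B$ of tokens at distinct sites, let $\xi_B$ be the random configuration obtained by drawing the heights independently. Define
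\[
\rho(B)=P\{\widetilde H(\xi_B)\le\alpha\},\qquad
T_B=\sum_{x\in B}w(x)E_x,\qquad G(B)=\Pr(T_B\le\mu).
\]
Let $\bar R_B(s)$ be the largest value that $R_{\xi_B}(s)$ takes with positive probability. By (R2),
\begin{equation}\label{eq:mono}
B\subseteq B'\quad\Longrightarrow\quad\bar R_{B'}\le\bar R_B .
\end{equation}
We write $B+x$ for $B\cup\{x\}$.

A {\it queue} $(B,y)$ consists of a set $B$ of tokens and a list $y=(y_1,\ldots,y_L)$ of further tokens, all at distinct sites. With $B_i=B\cup\{y_1,\ldots,y_i\}$, its {\it value} is
\begin{equation}\label{eq:Q}
Q(B,y)=\sum_{i=0}^{L-1}\{G(B_i)-G(B_{i+1})\}\,\rho(B_i).
\end{equation}
One may picture the tokens being served in order, starting with $B$, with exponential service times whose means are the weights. The expression in braces is then the probability that exactly the tokens of $B_i$ have been served by time $\mu$. The queue is {\it admissible} if $\bar R_B(s)\le m$ for every token $(s,m)$ in $B$ or in $y$.

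Let $g(B)$ be the density of $T_B$ at $\mu$. For a set $D$ of tokens and a further token $x$, conditioning on $T_D$ gives
\begin{equation}\label{eq:diff}
G(D)-G(D+x)=\E\big[e^{-(\mu-T_D)/w(x)};\,T_D\le\mu\big]=w(x)\,g(D+x)>0 .
\end{equation}

\begin{lem}\label{lem:ratio}
If $w(x)<w(x')$, the ratio
\[
\beta(D)=\frac{G(D)-G(D+x)}{G(D)-G(D+x')}
\]
lies in $(0,1]$ and does not decrease when a token is added to $D$.
\end{lem}

\begin{proof}
Put $a=w(x)$, $b=w(x')$ and $u(t)=\exp\{-(\mu-t)(1/a-1/b)\}$. On $[0,\mu]$ the function $u$ is positive, increasing and at most one. By \eqref{eq:diff}, $\beta(D)$ is the mean of $u$ under the law of $T_D$ restricted to $[0,\mu]$, reweighted by $e^{t/b}$ and normalized.

If $D$ is empty, this mean is $u(0)$, the least possible value. Otherwise $T_D$ has a density $f$ that is positive on $(0,\infty)$ and log-concave, being a convolution of exponential densities. Adding a token of weight $v$ multiplies $f(t)$ by
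\[
\int_0^\infty e^{-z}\,\frac{f(t-vz)}{f(t)}\,dz ,
\]
which is nondecreasing in $t>0$ by log-concavity. Reweighting a law by a nondecreasing factor cannot lower the mean of an increasing function.
\end{proof}

\subsection{Lowering a cap}

\begin{lem}\label{lem:thin}
Let $(B,y)$ be admissible, and suppose that $x=(s,m)\in B$ has $r=\bar R_B(s)<m$. Then $Q(B,y)$ is a convex combination of values of admissible queues. Each of these queues has the same tokens as $(B,y)$, except that $x$ is deleted or is replaced by $x'=(s,r)$.
\end{lem}

\begin{proof}
Write $B=D+x$ with $x\notin D$, and $D_i=D\cup\{y_1,\ldots,y_i\}$. Put $\tau=r/m=w(x)/w(x')$, so that $0<\tau<1$.

Condition on the height of $x$ in $\xi_{D_i+x}$. With probability $\tau$ it is at most $r$, and the configuration then has the law of $\xi_{D_i+x'}$. Otherwise the point is almost surely rejected, because the counter at $s$ is at most $r$ by \eqref{eq:mono}. By (R1) it may then be deleted, which leaves $\xi_{D_i}$. Hence
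\begin{equation}\label{eq:split}
\rho(D_i+x)=\tau\rho(D_i+x')+(1-\tau)\rho(D_i).
\end{equation}
The same conditioning with $i=0$ shows that $\bar R_{D+x'}\le\bar R_B$ and $\bar R_D\le\bar R_B$. All the queues in the following list are therefore admissible.

Let $\beta_i=\beta(D_i)$. By Lemma~\ref{lem:ratio}, $0<\beta_0\le\cdots\le\beta_L\le1$. Form the mixture
\[
\begin{array}{ll}
(D+x',\,y)&\text{with probability }\beta_0,\\[2pt]
(D,\,(y_1,\ldots,y_i,x',y_{i+1},\ldots,y_L))&\text{with probability }\beta_{i+1}-\beta_i\quad(0\le i<L),\\[2pt]
(D,\,y)&\text{with probability }1-\beta_L .
\end{array}
\]
Its mean value is $\sum_{i=0}^{L-1}\{u_i\,\rho(D_i+x')+v_i\,\rho(D_i)\}$, where
\begin{align*}
u_i&=\beta_{i+1}\{G(D_i+x')-G(D_{i+1}+x')\},\\
v_i&=(\beta_{i+1}-\beta_i)\{G(D_i)-G(D_i+x')\}+(1-\beta_{i+1})\{G(D_i)-G(D_{i+1})\}.
\end{align*}
Let $q_i=G(D_i+x)-G(D_{i+1}+x)$ be the coefficient of $\rho(D_i+x)$ in $Q(B,y)$. By \eqref{eq:diff},
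\[
\beta_{i+1}=\tau\,\frac{g(D_{i+1}+x)}{g(D_{i+1}+x')},\qquad\text{so}\qquad
u_i=\tau\,w(y_{i+1})\,g(D_{i+1}+x)=\tau q_i .
\]
The definition of $\beta_i$ also gives $(1-\beta_i)G(D_i)+\beta_iG(D_i+x')=G(D_i+x)$. Collecting terms,
\begin{align*}
u_i+v_i&=\{(1-\beta_i)G(D_i)+\beta_iG(D_i+x')\}\\
&\qquad-\{(1-\beta_{i+1})G(D_{i+1})+\beta_{i+1}G(D_{i+1}+x')\}=q_i .
\end{align*}
Thus $v_i=(1-\tau)q_i$. By \eqref{eq:split}, the mean value of the mixture is $Q(B,y)$.
\end{proof}

\subsection{The value of an admissible queue}

\begin{lem}\label{lem:queue}
Every admissible queue satisfies $Q(B,y)\le\alpha$.
\end{lem}

\begin{proof}
Use induction on the pair $(\sum\lceil m\rceil,\,L)$ in lexicographic order, where the sum runs over the caps of all tokens in the queue. If $L=0$, then $Q=0$. Let $L\ge1$.

Suppose that some $(s,m)\in B$ has $\bar R_B(s)<m$. Since $\bar R_B(s)$ is an integer, every queue given by Lemma~\ref{lem:thin} has a smaller value of $\sum\lceil m\rceil$. The induction hypothesis gives the bound.

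Otherwise, admissibility forces $\bar R_B(s)=m$ for every $(s,m)\in B$. Read the tokens of $B$ along each axis. If all those before $(s,m)$ are almost surely accepted, then $R_{\xi_B}(s)$ is almost surely constant, and so equals $m$. The point at $s$ has height at most $m$ and is then accepted as well. Consequently, almost surely, all points of $\xi_B$ are accepted and their coefficients in $\widetilde H$ are their weights. That is, $\widetilde H(\xi_B)=G(B)$.

If $G(B)\le\alpha$, the sum in \eqref{eq:Q} is bounded by a telescoping sum, and $Q(B,y)\le G(B)\le\alpha$. If $G(B)>\alpha$, then $\rho(B)=0$, so
\[
Q(B,y)=Q\big(B+y_1,(y_2,\ldots,y_L)\big).
\]
The queue on the right is admissible by \eqref{eq:mono}. It has the same tokens and a shorter list, so the induction hypothesis applies.
\end{proof}

\section{Calibration of the Dirichlet-DSM for $J\ge1$}\label{sec:main}

We can now state the main result.

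\begin{thm}\label{thm:main}
In the model \eqref{eq:model}, let $A$ be an assertion and let $\theta\notin A$. Suppose that either
\begin{enumerate}
\item[(a)] $A$ is convex, or
\item[(b)] for some ordering of the categories, $A$ is hazard-convex and $\theta\in\Theta^\circ$.
\end{enumerate}
Then the Dirichlet posterior \eqref{eq:post} is calibrated:
\[
P_\theta\{p_N(A)\ge1-\alpha\}\le\alpha\qquad(0<\alpha<1).
\]
More strongly, there is a choice of $\kappa$, depending only on $A$ and $\theta$, such that
\begin{equation}\label{eq:strong}
P_\theta\{\Pr(V^\kappa\in A)\ge1-\alpha\}\le\alpha\qquad(0<\alpha<1).
\end{equation}
In case (b), $\kappa$ selects the last category of each sample.
\end{thm}

\begin{proof}
By \eqref{eq:vertex} it is enough to prove \eqref{eq:strong}.

\paragraph{1) $H(N)$ is a $p$-value.}
Let $\theta$, $c$ and $H$ be as in \eqref{eq:H}. We claim that
\begin{equation}\label{eq:pvalue}
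P_\theta\{H(N)\le\alpha\}\le\alpha\qquad(0<\alpha<1).
\end{equation}
First assume \eqref{eq:scale}. Draw independent sites $s_1,s_2,\ldots$ with density $c(s)/\mu$, and let $y_i=(s_i,c(s_i))$. The sites are almost surely distinct, and the queue $(\emptyset,(y_1,\ldots,y_L))$ is admissible by \eqref{eq:scale}. All its weights equal one, so $G(B_i)-G(B_{i+1})=e^{-\mu}\mu^i/i!$. Lemma~\ref{lem:queue} gives
\[
\sum_{i=0}^{L-1}e^{-\mu}\frac{\mu^i}{i!}\,\rho(\{y_1,\ldots,y_i\})\le\alpha .
\]
Average over the sites and let $L\to\infty$. The left side tends to $P\{\widetilde H(\xi^*)\le\alpha\}$, and Lemma~\ref{lem:couple} yields \eqref{eq:pvalue}.

Multiplying $c$ by a positive constant does not change $H$, so \eqref{eq:pvalue} holds whenever all $c_{jk}$ are positive. For general $c$, add $\delta>0$ to each entry and call the resulting statistic $H_\delta$. Since $\ip{c}{\Lambda(V)}$ has no atom at $\mu$, we have $H_\delta(N)\to H(N)$ as $\delta\to0$ for each of the finitely many values of $N$. If $\alpha<\alpha'<1$, then $\{H\le\alpha\}\subseteq\{H_\delta\le\alpha'\}$ for small $\delta$. Letting $\alpha'\downarrow\alpha$ proves the claim.

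\paragraph{2) Categories of probability zero.}
Under $P_\theta$ such categories have count zero. If $\kappa$ avoids them, then $V^\kappa$ lies on the face of $\Theta$ where their coordinates vanish, and it is a vertex for the model with those categories deleted. Intersecting $A$ with this face preserves (a). It also preserves (b), because the last categories remain and $\Lambda(A\cap\Theta^\circ)$ is intersected with a coordinate subspace. Samples left with one category can be dropped. We may thus assume that all entries of $\theta$ are positive. We may also assume that $A$ is nonempty, and in case (b) that $A\cap\Theta^\circ$ is nonempty, since otherwise the posterior probability in \eqref{eq:strong} is zero.

\paragraph{3) Separation.}
We find an ordering and a nonzero $c\ge0$ for which
\begin{equation}\label{eq:sep}
\ip{c}{\Lambda(\vartheta)}\ge\ip{c}{\Lambda(\theta)}\qquad\text{for all }\vartheta\in A\cap\Theta^\circ .
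\end{equation}
In case (b), separate the point $\Lambda(\theta)$ from the convex set $\Lambda(A\cap\Theta^\circ)$. The separating vector has nonnegative entries because the set is increasing.

In case (a), there is a function $\ell(\vartheta)=\sum_{j,k}a_{jk}\vartheta_{jk}$, not constant on $\Theta$, with $\ell\ge\ell(\theta)$ on $A$. Order each sample so that $a_{j1}\ge\cdots\ge a_{jK_j}$. On $\Theta^\circ$, summation by parts gives
\[
\ell=\sum_ja_{j1}-\sum_j\sum_{k<K_j}(a_{jk}-a_{j,k+1})\exp\{-(\Lambda_{j1}+\cdots+\Lambda_{jk})\}.
\]
This is a concave function of $\Lambda$. Its gradient $c$ at $\Lambda(\theta)$ is nonnegative and nonzero. The tangent inequality $\ell(\vartheta)-\ell(\theta)\le\ip{c}{\Lambda(\vartheta)-\Lambda(\theta)}$ gives \eqref{eq:sep}.

Finally, let $V$ be the vertex for the last categories in the chosen ordering. By \eqref{eq:sep} and the absence of an atom at $\mu$,
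\[
\Pr(V\in A)\le\Pr\{\ip{c}{\Lambda(V)}\ge\mu\}=1-H(N).
\]
Now \eqref{eq:strong} follows from \eqref{eq:pvalue}.
\end{proof}

The event in \eqref{eq:cal} does not depend on $\theta$, and its probability is a polynomial in $\theta$. In case (b), calibration therefore extends to every limit of points of $\Theta^\circ\setminus A$.

\section{Properties of the calibration}\label{sec:properties}

\subsection{Sharpness}

The first theorem of this section shows that the main ingredients of Theorem~\ref{thm:main} cannot be relaxed, at any level.

\begin{thm}\label{thm:sharp}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] For all sample sizes, some half-space and some $\theta$ give equality in \eqref{eq:cal}. If the parameter $1$ in \eqref{eq:post} is replaced by any $\gamma\in(0,1)$, the inequality fails for some half-space.
\item[(ii)] Let $C$ be an open subset of a Euclidean space. The inequality holds for the assertion $\{\sum_{j,k}\vartheta_{jk}v_{jk}\in C\}$ in every model \eqref{eq:model}, for every choice of vector scores $v_{jk}$ and at every $\theta$ outside the assertion, if and only if $C$ is convex.
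\item[(iii)] Let $\psi$ be increasing and strictly convex on $[0,\infty)$, with $\psi(0)=0$, and put $\psi(\infty)=\infty$. For two Bernoulli trials, the inequality fails for some assertion $\{\psi(\Lambda_{11})+\psi(\Lambda_{21})>t\}$.
\end{enumerate}
\end{thm}

Part (iii) says that the logarithm in the definition of the hazards cannot be replaced by a more strongly curved transformation. In particular, no negative power of the tail sums will do.

\citet{LMVL2024} analyze a constrained model by intersecting $\mathbf e_N$ with the constraint and conditioning on a nonempty intersection. It is natural to hope that a linear constraint preserves calibration. It need not.

\begin{thm}\label{thm:cond}
There are linear one-parameter submodels $\theta(\phi)$ of the trinomial model, values $\phi_0$ and levels $\alpha$ for which, under $\phi=\phi_0$, the conditioned belief in $\{\phi>\phi_0\}$ reaches $1-\alpha$ with probability an arbitrarily large multiple of $\alpha$.
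\end{thm}

Both theorems are proved in the Supplementary Materials.

\subsection{The Simplex-DSM}

For one sample with observations $X_1,\ldots,X_n$, the posterior set of the \sDSM\ is
\begin{equation}\label{eq:simplex}
\{\vartheta:\ E_{iX_i}\vartheta_l\le E_{il}\vartheta_{X_i}\text{ for all }i,l\},
\end{equation}
conditioned to be nonempty. For several samples it is the product of independent sets of this form.

\begin{thm}\label{thm:simplex}
Under condition (a) or (b) of Theorem~\ref{thm:main}, the \sDSM\ belief in $A$ is calibrated at $\theta$.
\end{thm}

\begin{proof}
For each $k$, the set \eqref{eq:simplex} contains a point whose law is Dirichlet, with the counts as parameters and one extra unit in position $k$. This vertex law goes back to \citet{D1972}; a derivation is included in the Supplementary Materials. Hence the \sDSM\ belief also satisfies \eqref{eq:vertex}, and \eqref{eq:strong} applies.
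\end{proof}

\begin{remark}
The ad hoc step in the \dDSM\ cannot be removed by choosing a better auxiliary equation. Take one sample with $K\ge3$, and suppose that an equation $X=a(\theta,U)$ produced the posterior \eqref{eq:post}, up to boundary points. For almost every $U$, finitely many simplices $\{\vartheta\ge z\}$ with $z\ne0$ would then tile $\Theta$. Choose a tile with $z_k>0$. Since $K\ge3$, its facet $\vartheta_k=z_k$ contains a point $\vartheta$ with $\vartheta_l\ne z'_l$ for every $l\ne k$ and every tile $z'$. Points just across the facet are covered, so $\vartheta$ lies in a tile with $z'_k<z_k$. It is interior to that tile, and two tiles overlap, a contradiction. Theorem~\ref{thm:main} justifies the posterior without any such equation.
\end{remark}

\section{Examples}\label{sec:examples}

Suppose that the sets $\{f>t\}$ are all convex. Theorem~\ref{thm:main}, applied with $t=f(\theta)$, shows that $\sup\{t:p_N(f>t)\ge1-\alpha\}$ is a lower confidence limit for $f(\theta)$ at level $1-\alpha$. Upper limits follow by changing signs. This gives, for instance, finite-sample upper limits for the total variation distance and the Kullback--Leibler divergence between two multinomial distributions. Three further examples follow.

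\subsection{Several means: a stratified Gaffke bound}

\begin{cor}\label{cor:gaffke}
For $j=1,\ldots,J$, let $Y_{j1},\ldots,Y_{jn_j}$ be independent copies of a nonnegative variable with mean $m_j$, the samples being independent. Let $(D_{j0},\ldots,D_{jn_j})$ be independent $\Dir(1,\ldots,1)$ vectors. If $\sum_jm_j\le t$, then
\[
\Gamma(Y)=\Pr\Bigg\{\sum_{j=1}^J\sum_{i=1}^{n_j}D_{ji}Y_{ji}\le t\Bigg\}
\]
satisfies $P\{\Gamma(Y)\le\alpha\}\le\alpha$ for $0<\alpha<1$.
\end{cor}

\begin{proof}
Suppose first that the variables take finitely many values. Use these values, together with zero, as categories. Let $A$ be the half-space on which the sum of the means exceeds $t$. That sum is minimized over $\mathbf e_N$ by giving each $Z_{j0}$ to the value zero. Thus $p_N(A)=1-\Gamma(Y)$, and Theorem~\ref{thm:main}(a) applies.

In general, let $Y^{(r)}=\min(2^{-r}\lfloor2^rY\rfloor,r)$ coordinatewise. Then $Y^{(r)}\uparrow Y$ and $\Gamma(Y^{(r)})\downarrow\Gamma(Y)$. For $\alpha<\alpha'<1$, the event $\{\Gamma(Y)\le\alpha\}$ lies in the increasing union of the events $\{\Gamma(Y^{(r)})\le\alpha'\}$. Each of these has probability at most $\alpha'$. Let $\alpha'\downarrow\alpha$.
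\end{proof}

The case $J=1$ is Gaffke's conjecture for identically distributed data. Rescaling the samples gives limits for stratified means. For data in $[0,1]$, replacing one sample by $1-Y$ gives distribution-free limits for a difference of means.

\subsection{Several proportions: melded intervals}

Let $X_j\sim\operatorname{Binomial}(n_j,\pi_j)$ be independent, with $0<\pi_j<1$. Let $\eta=F^{-1}$ be the quantile function of a law with a log-concave density, and consider
\[
f(\pi)=\sum_{j=1}^Ja_j\,\eta(\pi_j),\qquad a_j\ne0 .
\]
Take independent variables $W_j\sim\Beta(X_j,n_j-X_j+1)$ if $a_j>0$, and $W_j\sim\Beta(X_j+1,n_j-X_j)$ if $a_j<0$. The melded lower limit is the $\alpha$-quantile of $f(W)$. The upper limit is obtained by applying the same rule to $-f$ and changing sign.

\begin{cor}\label{cor:meld}
Each melded limit has coverage at least $1-\alpha$, for all sample sizes.
\end{cor}

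\begin{proof}
Both $F$ and $1-F$ are log-concave. If $a_j>0$, put failure last, so that $\Lambda_{j1}=-\log(1-\pi_j)$. As a function of $\Lambda_{j1}$, the quantity $\eta(\pi_j)$ is the inverse of the convex increasing function $-\log(1-F)$. It is therefore concave and increasing. If $a_j<0$, put success last, so that $\Lambda_{j1}=-\log\pi_j$. Then $-\eta(\pi_j)$ is the inverse of $t\mapsto-\log F(-t)$, and it is again concave and increasing.

It follows that $A=\{f>f(\pi)\}$ is hazard-convex, and $W$ is the vector of success probabilities at the vertex $V$. If the lower limit exceeds $f(\pi)$, then $\Pr(V\in A)\ge1-\alpha$. Apply \eqref{eq:strong}.
\end{proof}

For $J=2$ and $a=(-1,1)$, the identity, logarithmic and logit links give the difference, ratio and odds ratio of \citet{FPB2015}. The links $-\log(1-\pi)$ and $-\log(-\log\pi)$ also qualify. Thus, in the absence of censoring, the corollary covers all five estimands studied by \citet{FMG2026}. With the logarithmic link and all $a_j=1$, it gives limits for the reliability of a series system.

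\subsection{Censored lifetimes}

Suppose that a sample consists of independent and identically distributed pairs, each a positive integer lifetime $T$ and an independent positive integer censoring time. Order the categories as failure at time $1$, censoring at time $1$, failure at time $2$, and so on up to failure at time $t$. Put all remaining outcomes in a last category, assumed to have positive probability.

Let $c$ equal one on the failure categories and zero on the censoring categories. Then $\exp\{-\ip{c}{\Lambda(\theta)}\}=P(T>t)$. If $d_u$ failures occur among $r_u$ subjects at risk at time $u$, then $\exp\{-\ip{c}{\Lambda(V)}\}$ is a product of independent $\Beta(r_u-d_u+1,d_u)$ variables over $u\le t$. The $(1-\alpha)$-quantile of this product is the upper limit of the beta product procedure of \citet{FBP2013}. Assertions of the form $\{\ip{c}{\Lambda}>\text{constant}\}$ are hazard-convex, so \eqref{eq:strong} shows that this limit has coverage at least $1-\alpha$.

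\section{Conclusion}\label{sec:conclusion}

The Dirichlet posterior of \citet{LMVL2024} has a finite-sample frequency guarantee for every convex assertion about any number of multinomial samples, and for hazard-convex assertions. The \sDSM\ has the same guarantee. Among assertions that place a mean vector in a given open set, convexity is exactly what is needed for the guarantee to hold in every design. Conditioning on a constraint can destroy it.

Three questions are not answered here. We have not characterized the calibrated assertions within one fixed design. Corollary~\ref{cor:gaffke} assumes identical distributions within each sample, which the one-sample theorem of \citet{VT2026} does not require. Finally, our argument does not reach the lower beta product limit under censoring.

\newpage
\appendix
\begin{center}
{\Large Supplementary Materials}
\end{center}

\section{Proof of Theorem \ref{thm:sharp}}

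\paragraph{Part (i).}
Let $A=\{\vartheta_{11}<\pi\}$ and $\theta_{11}=\pi$, where $(1-\pi)^{n_1}=\alpha$. The event $N_{11}=0$ has probability $\alpha$. On this event the largest value of $\vartheta_{11}$ in $\mathbf e_N$ is $Z_{10}\sim\Beta(1,n_1)$, so $p_N(A)=1-\alpha$. Together with Theorem~\ref{thm:main}, this gives equality.

With parameter $\gamma<1$, the variable $Z_{10}\sim\Beta(\gamma,n_1)$ is strictly smaller in distribution, so the belief exceeds $1-\alpha$. It still does after a small decrease of $\pi$, and the event $N_{11}=0$ then has probability greater than $\alpha$.

\paragraph{Part (ii).}
If $C$ is convex, then so is the assertion, and Theorem~\ref{thm:main} applies. Otherwise, choose $z_0,z_1\in C$ such that the segment $z_t=(1-t)z_0+tz_1$ leaves $C$. Let $t_1$ and $t_2$ be the least and greatest $t\in[0,1]$ with $z_t\notin C$. They exist and satisfy $0<t_1\le t_2<1$, because $C$ is open.

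Take $n$ so large that $(1-t_1)^n\le\alpha$ and $t_2^n\le\alpha$. Put $\pi_1=1-\alpha^{1/n}\le t_1$, and choose $t_0\in[0,t_1)$ with $t_0+\pi_1(1-t_0)=t_1$. Consider one binomial sample of size $n$, with score $z_{t_0}$ for failure and $z_1$ for success. The assertion is false when the success probability is $\pi_1$. It is true when that probability is below $\pi_1$ or above $t_2$.

With no successes, the belief is at least $\Pr\{\Beta(1,n)<\pi_1\}=1-\alpha$. With $n$ successes, it is at least $\Pr\{\Beta(n,1)>t_2\}=1-t_2^n\ge1-\alpha$. At $\pi_1$ these two outcomes have total probability $\alpha+\pi_1^n>\alpha$.

\paragraph{Part (iii).}
Let $u=-\log(1-\alpha)$ and $t=\psi(u)$. Choose $\theta$ with both hazards equal to $\lambda$, where $2\psi(\lambda)=\psi(u)$. The assertion is false at $\theta$, and strict convexity gives $\lambda>u/2$. If trial $j$ falls in its first category, the least value of $\Lambda_{j1}$ on $\mathbf e_N$ is a unit exponential variable. The belief is then at least $e^{-u}=1-\alpha$. At least one trial falls in its first category with probability $1-e^{-2\lambda}>\alpha$. \qed

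\section{Proof of Theorem \ref{thm:cond}}

Let $n$ be large, and put $a=n^{-1/2}$, $\phi_0=n^{-2}$ and $\alpha=80\phi_0$. Take
\[
\theta(\phi)=\left(a\phi,\ \frac{1+(1-2a)\phi}{2},\ \frac{1-\phi}{2}\right)\qquad(0\le\phi\le1).
\]
Consider counts $(1,u,v)$ with $n/4\le v\le u$. The law of $(Z_1,Z_2,Z_3)$ in \eqref{eq:post} is that of independent variables with distribution functions $z$, $z^u$ and $z^v$ on $[0,1]$, conditioned on $Z_1+Z_2+Z_3\le1$. This last condition holds automatically when $\mathbf e_N$ meets the submodel, so we may compute with the independent variables.

The set meets the submodel exactly when $Z_3\le1/2$ and the first two constraints hold at $\phi=1-2Z_3$. This has probability $a2^{-u-v}I$, where
\[
I=v\int_0^1\phi\,\{1+(1-2a)\phi\}^u(1-\phi)^{v-1}\,d\phi .
\]
For $\phi\le a$ we have $\{1+(1-2a)\phi\}(1-\phi)\ge1-3/n$. Since $v\le u$ and $v\le n/2$, for large $n$,
\[
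I\ge\frac n4\cdot\frac{a^2}{2}\cdot(1-3/n)^{n/2}\ge\frac1{40}.
\]
The set meets the part of the submodel with $\phi\le\phi_0$ only if $Z_1\le\theta_1(\phi_0)$, $Z_2\le\theta_2(\phi_0)$ and $Z_3\le1/2$. This has probability at most $a\phi_02^{-u-v}(1+\phi_0)^n\le2a\phi_02^{-u-v}$. The conditioned belief in $\{\phi>\phi_0\}$ is therefore at least $1-2\phi_0/I\ge1-\alpha$.

Under $\phi=\phi_0$, the first count equals one with probability asymptotic to $na\phi_0$. Given this, $v$ is binomial with $n-1$ trials and success probability $1/2+O(n^{-2})$, so $n/4\le v\le u$ has probability tending to $1/2$. The counts considered thus have total probability asymptotic to $\sqrt n\,\phi_0/2=\alpha\sqrt n/160$. \qed

\section{The vertex law for the Simplex-DSM}

Consider one sample and fix $k$. In \eqref{eq:simplex}, the coordinate of an unobserved category appears only on the left sides of the inequalities. Set these coordinates to zero, except for coordinate $k$, and delete the corresponding categories. This does not affect nonemptiness. Let $K$ be the number of categories that remain. The case $K=1$ is trivial, so let $K\ge2$.

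The inequalities are homogeneous. The set is nonempty exactly when they have a positive solution with $\vartheta_k=1$; if $k$ is unobserved, its coordinate can be taken small and positive before rescaling. These solutions form a closed set, are bounded away from zero, and are preserved by coordinatewise minima. Hence there is a least solution.

At the least solution, each $l\ne k$ has an observation $i$ with $X_i=l$ for which the inequality against some category $\sigma(l)\ne l$ is an equality. Otherwise $\vartheta_l$ could be lowered. The ratios $E_{il}/E_{iX_i}$ with $l\ne X_i$ have a joint density, so almost surely the equalities contain no cycle. There are then exactly $K-1$ of them, and $\sigma$ is a tree directed towards $k$. Conversely, any solution with such a tree of equalities is the least one.

Now normalize the least solution to sum to one. At a given $\vartheta$, the inequalities for an observation in category $l$ hold with probability $\vartheta_l/\sum_m\vartheta_m=\vartheta_l$. Differentiating this ratio with respect to $-\log\vartheta_{\sigma(l)}$ shows that they hold, with equality against $\sigma(l)$, with density $\vartheta_l\vartheta_{\sigma(l)}$ on the logarithmic scale. The logarithmic differences along a tree are a unimodular transformation of the coordinates $\log(\vartheta_l/\vartheta_k)$, $l\ne k$. In these coordinates, summing over the trees and the choices of observations gives the unnormalized density
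\[
\prod_{l\ne k}N_l\cdot\prod_l\vartheta_l^{N_l}\cdot\sum_\sigma\prod_{l\ne k}\vartheta_{\sigma(l)} .
\]
By Cayley's formula, the sum over $\sigma$ equals $\vartheta_k(\sum_l\vartheta_l)^{K-2}=\vartheta_k$. Changing to Lebesgue measure on the simplex divides the density by $\prod_l\vartheta_l$. The result is proportional to $\vartheta_k\prod_l\vartheta_l^{N_l-1}$, which is the Dirichlet law used in Theorem~\ref{thm:simplex}. \qed

\end{document}
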